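\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\sfB}{{\mathsf B}}
\newcommand{\sfM}{{\mathsf M}}
\newcommand{\sfX}{{\mathsf X}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ii}{i}

\begin{document}

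\title[Gauss-Manin connections by cofactor expansion]
{Gauss-Manin connections for arrangements \\ by cofactor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S22, 14D05, 52C35, 55N25}
\keywords{hyperplane arrangement, local system, Gauss-Manin connection}

\begin{abstract}
Cohen and Orlik expressed the Gauss-Manin connection matrices of an
arbitrary arrangement with nonresonant weights in terms of those of a
general position arrangement. We give a short proof of their formula.
It consists of differentiating the cofactor expansion of a determinant,
and it yields the entire connection $1$-form for every combinatorial type.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

Let $\sfM$ be the complement of an essential arrangement
$\A=\{H_1,\dots,H_n\}$ in $\C^\ell$, and let $\LL$ be the rank one local
system on $\sfM$ given by weights $\la=(\la_1,\dots,\la_n)$. When $\A$ moves
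in the moduli space $\sfB(\cT)$ of its combinatorial type $\cT$, the groups
$H^\ell(\sfM;\LL)$ form a flat vector bundle. Its connection, the Gauss-Manin
connection, is the system of differential equations satisfied by the
hypergeometric integrals of $\A$, see \cite{AK,OT}. The Knizhnik-Zamolodchikov
equations arise in this way \cite{SV}.

For nonresonant weights, Aomoto and Kita \cite{AK} found this connection for
the type $\cG$ of general position arrangements. Its $1$-form is
$\sum_J d\log\D_J\otimes\Omega_\cG(J)$, where the $\D_J$ are the maximal
minors of the coefficient matrix of the arrangement. Terao \cite{T} proved
that the poles are logarithmic for every type, and found their coefficients
for moduli spaces of codimension one. Cohen and Orlik \cite[Thm.~7.3]{CO2}
then gave a formula for the connection matrix $\Omega_\cT(\cT')$ along any
codimension one degeneration $\cT'$ of any type $\cT$. Their proof compares
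the monodromy representations for $\cT$ and $\cG$, using stratified Morse
theory, auxiliary torus bundles, and the homology of a space containing both
moduli spaces, and then invokes the Aomoto-Kita formulas. The sequel
\cite{CO3} builds on that proof, and we know of no other.

Our proof returns to the method of \cite{AK,T,OT}, differentiation under the
integral sign, and in general position it is a form of the classical
calculation. The additional observation is that the calculation can be done
without dividing by any minor. The term belonging to $J$ then has numerator
$d\D_J$. If $J$ is dependent in type $\cT$, this vanishes on $\sfB(\cT)$, and
the term drops out. So all types are treated at once. Apart from the standard
description of nonresonant cohomology, which is needed to state the result,
the proof uses only linear algebra and Stokes' theorem. The results of
Aomoto-Kita and Terao on the connection are not assumed.

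In Section~\ref{sec:prelim}, we fix notation and define an endomorphism $W_J$
of $H^\ell(\cG)$ for each minor. These endomorphisms are known. They agree
with the formal connections of \cite[\S4]{CO3} in top degree, and Goto and
Matsumoto \cite[\S3]{GM} wrote the general position matrices in a similar rank
one form using intersection numbers. Section~\ref{sec:moduli} contains the one
calculation of the paper. In Section~\ref{sec:GM}, we read off the connection
and take residues to obtain the theorem of Cohen and Orlik. In its statement,
$\dep(\cT',\cT)$ indexes the minors which vanish in type $\cT'$ but not in
type $\cT$, and $m_J$ is the order to which $\D_J$ vanishes along $\sfB(\cT')$
in the closure of $\sfB(\cT)$.

\begin{theo}
Suppose that $\cT$ covers $\cT'$ and that $\la$ is $\cT$--nonresonant. Write
$P(\cT)$ for the matrix of the projection
$H^\ell(\cG)\twoheadrightarrow H^\ell(\cT)$ in the $\beta\mathbf{nbc}$ bases.
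Then the Gauss-Manin connection has at most a simple pole along $\sfB(\cT')$,
and its connection matrix $\Omega_\cT(\cT')$ there is the unique solution of
\[
P(\cT)\cdot\Omega_\cT(\cT')=
\Bigl(\sum_{J\in\dep(\cT',\cT)}m_J\cdot\Omega_\cG(J)\Bigr)\cdot P(\cT).
\]
\end{theo}

Here a connection matrix is the residue of the connection $1$-form, as in the
Aomoto-Kita formula and in \cite[Rem.~7.4]{CO2}. In \cite{CO2}, it is also
viewed as a logarithm of the local monodromy. Corollary~\ref{cor:mono}
justifies this when no two of its eigenvalues differ by a nonzero integer.
The examples of Section~\ref{sec:examples} illustrate the theorem, and show
that this second interpretation is false without some such restriction.

\section{Preliminary Results}\label{sec:prelim}

Let $H_j$ be the zero set of $\alpha_j=x_{j,0}+\sum_{k=1}^\ell x_{j,k}u_k$.
For the hyperplane at infinity $H_{n+1}$, put $\alpha_{n+1}=1$ and
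$\la_{n+1}=-\sum_{j=1}^n\la_j$. The coefficients of the $\alpha_j$ form an
$(n+1)\times(\ell+1)$ matrix $\bx$ with last row $(1,0,\dots,0)$. For an
$(\ell+1)$-tuple $J$ in $[n+1]=\{1,\dots,n+1\}$, let $\D_J$ be the determinant
of the rows of $\bx$ listed in $J$. We identify subsets with increasing
tuples. The type $\cT$ of $\A$ is the division of the $\ell+1$ element subsets
into $\ind(\cT)$, where $\D_J\ne0$, and $\dep(\cT)$, where $\D_J=0$. The type
$\cG$ has $\dep(\cG)=\emptyset$.

Let $E$ be the exterior algebra over $\C$ on $e_1,\dots,e_{n+1}$. For a tuple
$J=(j_1,\dots,j_q)$, let $J_p$ be the result of deleting $j_p$, and put
$e_J=e_{j_1}\cdots e_{j_q}$ and $\partial e_J=\sum_p(-1)^{p-1}e_{J_p}$. For
any index $k$, we have
\begin{equation}\label{eq:boundary}
(e_{j_1}-e_k)\cdots(e_{j_q}-e_k)=e_J-e_k\,\partial e_J=\partial e_{(k,J)}.
\end{equation}
Let $A\subset E$ be the exterior algebra on the elements $a_j=e_j-e_{n+1}$,
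$1\le j\le n$, and write $a_J=a_{j_1}\cdots a_{j_q}$. By \eqref{eq:boundary},
$A$ contains every $\partial e_J$. It also contains
$a_\la=\sum_{j=1}^n\la_ja_j=\sum_{j=1}^{n+1}\la_je_j$. The Orlik-Solomon
algebra of $\A$ is the quotient of $A$ by a homogeneous ideal $\cI(\cT)$ which
depends only on the type, and $\cI^\ell(\cG)=0$. Put
\[
H^\ell(\cT)=A^\ell\big/\bigl(\cI^\ell(\cT)+a_\la A^{\ell-1}\bigr).
\]
The identity map of $A^\ell$ induces the projection
$P:H^\ell(\cG)\twoheadrightarrow H^\ell(\cT)$.

Let $\Phi=\prod_{j=1}^n\alpha_j^{\la_j}$. The local system $\LL$ is spanned by
the branches of $\Phi^{-1}$. Its cohomology is dual to the homology of twisted
cycles, that is, finite cycles whose simplices carry branches of $\Phi$. A
holomorphic $\ell$-form $\phi$ on $\sfM$ has a class
$[\phi]\in H^\ell(\sfM;\LL)$, whose value on a twisted cycle $\sigma$ is
$\int_\sigma\Phi\phi$.

An edge $Z$ of the projective arrangement $\A\cup\{H_{n+1}\}$ is {\em dense}
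if the hyperplanes containing it form an irreducible arrangement. The weights
are {\em $\cT$--nonresonant} if $\sum_{H_j\supseteq Z}\la_j\notin\Z_{\ge0}$
for all dense $Z$. Such weights are also $\cG$--nonresonant, since hyperplanes
are always dense and type $\cG$ has no other dense edges.

\begin{thm}[\cite{ESV,STV}]\label{thm:STV}
For $\cT$--nonresonant weights and any arrangement of type $\cT$, the
substitution $a_j\mapsto d\alpha_j/\alpha_j$ induces an isomorphism
$H^\ell(\cT)\simeq H^\ell(\sfM;\LL)$.
\end{thm}

The $\beta\mathbf{nbc}$ basis of Falk and Terao \cite{FT} is a particular
basis of $H^\ell(\cT)$. Any other would serve equally well below. As in
\cite{CO2}, matrices act on row vectors.

Given $\eta\in A^\ell$, expand $a_\la\eta$ in the monomial basis of
$E^{\ell+1}$, and define
\begin{equation}\label{eq:W}
W_J(\eta)=c_J\,\partial e_J\in A^\ell,
\qquad\text{where}\quad a_\la\eta=\sum_J c_J\,e_J .
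\end{equation}
Since $a_\la^2=0$, the map $W_J$ vanishes on $a_\la A^{\ell-1}$. So it induces
an endomorphism of $H^\ell(\cG)$, also denoted by $W_J$.

\section{Moduli Spaces}\label{sec:moduli}

The first $n$ rows of $\bx$ give a point of $(\CP^\ell)^n$. Let $\sfB(\cT)$ be
a smooth, connected component of the set of points of type $\cT$. It suffices
to work along curves in this space. So let $\bx(t)$ be a matrix as above which
depends holomorphically on $t$ in an open set $U\subset\C$, and has type $\cT$
for all $t\in U$. The complements $\sfM_t$ are the fibers of
\[
\sfX=\{(t,u)\in U\times\C^\ell\mid\alpha_j(t,u)\ne0\text{ for all }j\}
\longrightarrow U.
\]
Let $\omega$ be the algebra homomorphism from $E$ to the closed holomorphic
forms on $\sfX$ given by $\omega(e_j)=d\alpha_j/\alpha_j$, where $d$ acts on
both $t$ and $u$. Note that $\omega(e_{n+1})=0$, so $\omega(a_j)=\omega(e_j)$.

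\begin{prop}\label{prop:key}
If $\xi=\sum_Jc_J\,e_J$ belongs to $A^{\ell+1}$, then
\begin{equation}\label{eq:key}
\omega(\xi)=\sum_{J\in\ind(\cT)}c_J\;d\log\D_J\wedge\omega(\partial e_J).
\end{equation}
\end{prop}

\begin{proof}
Write $v=dt\wedge du_1\wedge\dots\wedge du_\ell$ and
$Q_J=\prod_{j\in J}\alpha_j$, and let a dot denote $\partial/\partial t$. For
an $\ell$-tuple $I$, the minor $\D_{(n+1,I)}$ is the Jacobian determinant of
$(\alpha_i)_{i\in I}$ with respect to $u$. Hence
$dt\wedge\omega(e_I)=\D_{(n+1,I)}\,v/Q_I$.

Let $J$ be an $(\ell+1)$-tuple. In the determinant $\D_J$, add $u_k$ times
column $k$ to column $0$ for $1\le k\le\ell$. Column $0$ becomes
$(\alpha_j)_{j\in J}$, and expansion along it gives
\begin{equation}\label{eq:cofactor}
\D_J=\sum_{p=1}^{\ell+1}(-1)^{p-1}\alpha_{j_p}\D_{(n+1,J_p)}.
\end{equation}
Multiplying by $v/Q_J$, we get $\D_J\,v/Q_J=dt\wedge\omega(\partial e_J)$.

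Define a linear map $\theta$ on $E^{\ell+1}$ by
\[
\theta(e_J)=\dot\D_J\,v/Q_J .
\]
This makes sense for all tuples, as both sides alternate in $J$. If
$J\in\ind(\cT)$, then $\theta(e_J)=d\log\D_J\wedge\omega(\partial e_J)$ by the
previous paragraph. If $J\in\dep(\cT)$, then $\D_J$ is identically zero on
$U$, so $\theta(e_J)=0$. Thus the right side of \eqref{eq:key} is
$\theta(\xi)$, and it remains to show that $\theta(a_J)=\omega(a_J)$ for
$J\subset[n]$.

Differentiate \eqref{eq:cofactor} with respect to $t$:
\[
\dot\D_J-\sum_{p=1}^{\ell+1}(-1)^{p-1}\alpha_{j_p}\dot\D_{(n+1,J_p)}
=\sum_{p=1}^{\ell+1}(-1)^{p-1}\dot\alpha_{j_p}\D_{(n+1,J_p)}.
\]
Now multiply by $v/Q_J$. Since $Q_{(n+1,J_p)}=Q_J/\alpha_{j_p}$, the left side
becomes $\theta(e_J-e_{n+1}\partial e_J)$, which is $\theta(a_J)$ by
\eqref{eq:boundary}. The right side is the Jacobian determinant of
$(\alpha_j)_{j\in J}$ with respect to $(t,u)$, expanded along its first
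column, so it becomes $\omega(a_J)$.
\end{proof}

\section{Gauss-Manin Connections}\label{sec:GM}

Fix $\cT$--nonresonant weights. The map $\sfX\to U$ is a fiber bundle
\cite{Ra}, and $\Phi$ defines $\LL$ on all of $\sfX$. So the groups
$H^\ell(\sfM_t;\LL)$ form a vector bundle over $U$ with a flat connection
$\nabla$, the Gauss-Manin connection. Theorem~\ref{thm:STV} identifies this
bundle with $U\times H^\ell(\cT)$, and we regard elements of $H^\ell(\cT)$ as
sections.

\begin{thm}\label{thm:form}
For every $h\in H^\ell(\cG)$, we have
\[
\nabla(Ph)=\sum_{J\in\ind(\cT)}d\log\D_J\otimes P(W_Jh).
\]
\end{thm}

\begin{proof}
Let $\eta\in A^\ell$ represent $h$. The form $\omega(\eta)$ is closed and
$d\Phi=\Phi\,\omega(a_\la)$, so Proposition~\ref{prop:key} and \eqref{eq:W}
give
\[
d\bigl(\Phi\,\omega(\eta)\bigr)=\Phi\,\omega(a_\la\eta)
=\sum_{J\in\ind(\cT)}d\log\D_J\wedge\Phi\,\omega(W_J\eta).
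\]
A twisted $\ell$-cycle $\sigma$ in $\sfM_{t_0}$ has compact support, so it
lies in $\sfM_t$ for $t$ near $t_0$. The chain $[t_0,t]\times\sigma$ in $\sfX$
shows that $\sigma_t=\{t\}\times\sigma$ is the parallel translate of $\sigma$.
Apply Stokes' theorem to this chain and differentiate in $t$ to obtain
\[
d\int_{\sigma_t}\Phi\,\omega(\eta)
=\sum_{J\in\ind(\cT)}d\log\D_J\int_{\sigma_t}\Phi\,\omega(W_J\eta).
\]
Since $\sigma_t$ is parallel, the left side is the value of $\nabla(Ph)$ on
$\sigma_t$. As $t_0$ and $\sigma$ are arbitrary, the result follows.
\end{proof}

Suppose that $\cT$ {\em covers} $\cT'$, that is, $\sfB(\cT')$ has codimension
one in the closure $\overline{\sfB}(\cT)$. Hyperplanes may coincide in type
$\cT'$. Put $\dep(\cT',\cT)=\dep(\cT')\setminus\dep(\cT)$. Take a small
holomorphic disk in $\overline{\sfB}(\cT)$ which crosses $\sfB(\cT')$
transversely at a generic point when $t=0$, and lies in $\sfB(\cT)$ for
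$t\ne0$. (If $\overline{\sfB}(\cT)$ is singular along $\sfB(\cT')$, take the
disk in the normalization. Orders of vanishing and residues then refer to the
chosen branch.) Represent its points by matrices $\bx(t)$ whose rows are
holomorphic and nonzero on the whole disk, and let $U$ be the punctured disk.

For $J\in\ind(\cT)$, the order of vanishing $m_J$ of $\D_J$ along $\sfB(\cT')$
is the order of $\D_J(\bx(t))$ at $t=0$. It is zero unless
$J\in\dep(\cT',\cT)$. If
\[
\nabla=d+R\,\frac{dt}{t}+(\text{a form holomorphic at }t=0)
\]
on $U\times H^\ell(\cT)$, the matrix of the residue $R$ is the {\em
Gauss-Manin connection matrix} $\Omega_\cT(\cT')$. The matrix $\Omega_\cG(J)$
is the special case of type $\cG$ and the hypersurface $\D_J=0$.

\begin{thm}\label{thm:main}
Suppose that $\cT$ covers $\cT'$ and that $\la$ is $\cT$--nonresonant. Write
$P(\cT)$ for the matrix of the projection
$H^\ell(\cG)\twoheadrightarrow H^\ell(\cT)$ in the $\beta\mathbf{nbc}$ bases.
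Then the Gauss-Manin connection has at most a simple pole along $\sfB(\cT')$,
and its connection matrix $\Omega_\cT(\cT')$ there is the unique solution of
\[
P(\cT)\cdot\Omega_\cT(\cT')=
\Bigl(\sum_{J\in\dep(\cT',\cT)}m_J\cdot\Omega_\cG(J)\Bigr)\cdot P(\cT).
\]
\end{thm}

\begin{proof}
For $J\in\ind(\cT)$, the form $d\log\D_J-m_J\,dt/t$ is holomorphic at $t=0$.
Since $P$ is onto, Theorem~\ref{thm:form} shows that the pole of $\nabla$ is
at most simple, and that its residue is the unique endomorphism $R$ with
\begin{equation}\label{eq:res}
R\circ P=P\circ\sum_{J\in\dep(\cT',\cT)}m_J\,W_J .
\end{equation}
Apply this to type $\cG$, where $P$ is the identity. The minors are pairwise
nonproportional irreducible polynomials. So at a generic point of $\D_J=0$, no
other minor vanishes and $m_J=1$. Hence $W_J$ has matrix $\Omega_\cG(J)$. For
arbitrary $\cT$, the asserted equation is now \eqref{eq:res} in matrix form.
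\end{proof}

\begin{cor}\label{cor:mono}
Let $\Omega=\Omega_\cT(\cT')$, and let $\Psi$ be the monodromy of $\nabla$
along a simple positive loop about $t=0$. Then $\Psi$ and
$\exp(-2\pi\ii\Omega)$ have the same characteristic polynomial. They are
conjugate if no two eigenvalues of $\Omega$ differ by a nonzero integer.
\end{cor}

\begin{proof}
These are general facts about simple poles. On the circle $t=r\exp(\ii s)$,
flat sections satisfy $dy/ds=-\ii(R+O(r))y$. So the monodromies along these
circles, all conjugate to $\Psi$, tend to $\exp(-2\pi\ii R)$ as $r\to0$. Under
the condition on eigenvalues, there is a fundamental solution $F(t)\,t^{-R}$
with $F$ holomorphic and $F(0)$ the identity \cite[Ch.~4, Thm.~4.1]{CL}, which
gives the second assertion.
\end{proof}

The condition holds for generic weights, because the eigenvalues of $\Omega$
are among those of the operator $\sum m_JW_J$ on $A^\ell$, which is linear
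in $\la$.

\begin{rem}\label{rem:general}
Transversality was used only to interpret $m_J$. Equation \eqref{eq:res} holds
for every holomorphic disk whose nonzero points have type $\cT$, whatever the
type $\cT'$ of its center, with $m_J$ the order of $\D_J(\bx(t))$ at $t=0$. It
also shows that $R$ does not depend on the representatives chosen for the
rows, since another choice multiplies each $\D_J$ by a unit.
\end{rem}

\begin{rem}\label{rem:AK}
Let $I\subset[n]$ have $\ell$ elements. By \eqref{eq:boundary},
\[
a_\la a_I=\sum_{j\in[n]\setminus I}\la_j
\bigl(e_je_I-e_{n+1}e_I+e_{n+1}e_j\,\partial e_I\bigr).
\]
So, with $j$ denoting an element of $[n]\setminus I$,
\[
W_J(a_I)=
\begin{cases}
\la_j\,\partial e_{(j,I)}&\text{if $J=I\cup\{j\}$,}\\
-\bigl(\sum_{k\in[n]\setminus I}\la_k\bigr)\,a_I
&\text{if $J=I\cup\{n+1\}$,}\\
(-1)^{p-1}\la_j\,a_{(j,I_p)}&\text{if $J=I_p\cup\{j,n+1\}$,}\\
0&\text{otherwise.}
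\end{cases}
\]
These are the formulas of \cite[\S4]{CO3} in degree $\ell$. The
$\beta\mathbf{nbc}$ basis of $H^\ell(\cG)$ consists of the classes
$\eta_I=(\prod_{i\in I}\la_i)\,a_I$ with $1\notin I$. Replacing $\la_1a_1$ by
$-\sum_{j=2}^n\la_ja_j$ gives the Aomoto-Kita matrices as they are listed in
\cite[Thm.~7.2]{CO2}.
\end{rem}

\section{Examples}\label{sec:examples}

\begin{exm}\label{exm:lines}
For $|t|<1$, consider the four lines in $\C^2$ given by
\[
\alpha_1=u_1,\qquad\alpha_2=u_1-tu_2,\qquad\alpha_3=u_2,\qquad
\alpha_4=u_1+u_2-1 .
\]
For $t\ne0$, their type $\cT$ has $\dep(\cT)=\{123\}$. At $t=0$, the first two
lines coincide. We have $\dep(\cT',\cT)=\{124,125\}$, with $\D_{124}=t$ and
$\D_{125}=-t$, so $m_{124}=m_{125}=1$. The $\beta\mathbf{nbc}$ basis of
$H^\ell(\cT)$ is $\{\eta_{24},\eta_{34}\}$. By Remark~\ref{rem:AK},
$W_{124}+W_{125}$ annihilates $a_3a_4$ and sends $a_2a_4$ to
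\[
\la_1(a_2a_4-a_1a_4+a_1a_2)-\la_1a_1a_2
=(\la_1+\la_2)\,a_2a_4+\la_3\,a_3a_4-a_\la a_4 .
\]
In agreement with \cite[Ex.~8.2]{CO2}, it follows that
\[
\Omega_\cT(\cT')=\begin{pmatrix}\la_1+\la_2&\la_2\\0&0\end{pmatrix}.
\]
\end{exm}

\begin{exm}\label{exm:log}
In the same family, take the weights
$\la^\pm=(\frac12,\pm\frac12,\frac13,\frac13)$, with connection matrices
$\Omega^\pm$. The dense edges are the five lines and the triple point, and
none of them has integral weight. So both collections are $\cT$--nonresonant.
The two functions $\Phi$ differ by the single-valued factor $\alpha_2$. Hence
they define the same local system on $\sfX$, and the same monodromy $\Psi$.

The matrix $\Omega^-$ is nonzero and nilpotent, so $\Psi$ is not the identity
by Corollary~\ref{cor:mono}. But $\Omega^+$ is diagonalizable with eigenvalues
$0$ and $1$, so $\exp(-2\pi\ii\Omega^+)$ is the identity. Thus the condition
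on eigenvalues cannot be dropped from Corollary~\ref{cor:mono}. The solution
of the matrix equation is the residue of the connection for all
$\cT$--nonresonant weights, but need not be a logarithm of the monodromy.
\end{exm}

\end{document}
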